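# Flips, Brownian motion and Lévy walks of the harmonic three body system

Claude

*Autonomous unpublished manuscript*

**Abstract.** An umbrella caught by the wind turns inside out without being turned over. A triangle of three masses and three springs can do the same within its plane, and repeated inversions make it wander in orientation with zero angular momentum. The rotational random walk of this system was discovered in simulations. Here we derive such a walk from the equations of motion. At every energy slightly below that of total collapse, all sequences of bounces and flips occur and form a hyperbolic set. On this set the orientation converges to Brownian motion, with a diffusion coefficient that we compute. The same set carries Lévy walks and realizes every diffusion exponent $0<\alpha\le2$. It excludes any additional analytic integral. On a large sphere it also makes the triangle explore the whole surface with zero momentum.

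---

A triangle can turn itself inside out by pushing one vertex through the opposite side. If the motion is symmetric about an axis, it carries no angular momentum and ends in the mirror image of the initial triangle. A second flip through a different vertex restores the original handedness. Since a product of two reflections is a rotation, an equilateral triangle is then left rotated by a third of a turn. This is a simple case of the geometric phase by which deformable bodies reorient themselves [1,2]. A triangle that chose its flips at random would perform a rotational random walk. We prove that an isolated triangle of springs can do so unaided.

The system consists of three equal masses in the plane, with
$$
\mathcal H=\sum_{i=1}^3\frac{\mathbf p_i^2}{2m}+\sum_{i<j}\frac k2\,(r_{ij}-L)^2 \tag{1}
$$
and zero linear and angular momentum. Its orientation $\theta$ is the continuously tracked angle of $\mathbf r_1-\mathbf r_2$. The natural scales are the breathing frequency $\Omega=\sqrt{3k/m}$ and the energy $E_s=3kL^2/2$ of the collapsed triangle.

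Katz-Saporta and Efrati [3] found numerically that the mean squared displacement (MSD) of $\theta$ grows as $t^\alpha$. As the energy rises, $\alpha$ falls from 2 to 1 through a regime of Lévy walks. They later described the regular motion at low and high energy perturbatively, and reported normal diffusion for $E_s/9\lesssim E\lesssim2E_s$ [4]. The chaos has been reproduced in an electronic analog [5]. Silva and Efrati [6] obtained phase diffusion in a related model by assuming that the shape follows a Brownian path. To our knowledge, neither chaos nor a random walk has been proved for (1).

We work inside the reported diffusive range, at
$$E=(1-\varepsilon)E_s,\qquad 0<\varepsilon<\varepsilon_0,$$
where $\varepsilon_0$ is a sufficiently small constant. At these energies a contracting equilateral triangle stops just short of collapse and bounces back. We find three other outcomes, in each of which one mass passes between the other two and the triangle re-emerges equilateral but mirrored. Small shape perturbations decide among the four outcomes, and they can be chosen independently in every breathing cycle. All proofs are in the Supplementary Information (SI).

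**(I) Itineraries.** *For every $\chi_0=\pm1$ and every sequence $\sigma\in\{0,1,2,3\}^{\mathbb Z}$ there is a collision-free motion with energy $E$ and zero angular momentum, with the following properties. At the successive times $t_n$ of maximal size, the triangle is equilateral up to $O(\varepsilon^{5/4})$ and has handedness $\chi_n$ ($+1$ for counterclockwise). Between $t_n$ and $t_{n+1}$ it bounces if $\sigma_n=0$, and otherwise mass $\sigma_n$ flips through the opposite side. Uniformly in $\sigma$ and $n$,*
$$
\Omega\,(t_{n+1}-t_n)=2\pi+O(\sqrt\varepsilon),\qquad
\theta(t_{n+1})-\theta(t_n)=\chi_nc_{\sigma_n}+O(\sqrt\varepsilon), \tag{2}
$$
*where $(c_0,c_1,c_2,c_3)=(0,-\tfrac{2\pi}3,\tfrac{2\pi}3,0)$. Modulo rotations, these motions form a compact, uniformly hyperbolic set $\Lambda$. Its return map is conjugate to the shift of the sequence $(\chi_n,\sigma_n)$.*

In particular the topological entropy is positive, at least $(\Omega/2\pi)\log4\,(1-O(\sqrt\varepsilon))$.

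The construction has two precedents. Moeckel obtained symbolic dynamics near gravitational triple collision at small nonzero angular momentum [7], using McGehee's blow-up [8]. Chains of homoclinic orbits are also known to be shadowed at energies near a smooth, nondegenerate maximum of a potential [9]. Here the maximum is conical and the angular momentum is exactly zero, so neither result applies. We use instead the convexity of the triangle's perimeter, which lets us prove by hand that the flips are nondegenerate.

**(II) Non-integrability.** *Every real-analytic first integral on a connected neighborhood of $\Lambda$ in the reduced energy surface is constant.*

Now choose $\chi_0$ and the symbols independently and uniformly, and let $\mu$ be the resulting flow-invariant probability measure on $\Lambda$. By (2), the leading terms of the angular steps are independent. They equal $0$ with probability $1/2$ and $\pm2\pi/3$ with probability $1/4$ each.

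**(III) Brownian motion.** *Under $\mu$, the process $N^{-1/2}[\theta(Nt)-\theta(0)]$ converges in distribution, as $N\to\infty$, to Brownian motion of variance $2Dt$. At each $t$ all moments converge as well. The diffusion coefficient is*
$$D=\frac{\pi\Omega}{18}\,\bigl(1+O(\sqrt\varepsilon)\bigr). \tag{3}$$

For $k=m=1$, the parameters of [3], the leading term is $\pi\sqrt3/18\approx0.30$. Correlated itineraries give other statistics. In fact, apart from a speed limit, any angular history can be followed.

**(IV) Arbitrary histories.** *Fix $0<c<\Omega/3$ and let $\varepsilon$ be small enough, depending on $c$. There is a constant $C$ such that, for every function $g$ with Lipschitz constant $c$, some motion in $\Lambda$ satisfies*
$$|\theta(t)-g(t)|\le C\qquad\text{for all }t\in\mathbb R. \tag{4}$$
*If $g$ is random with stationary ergodic increments, there is an ergodic invariant measure on $\Lambda$, coupled to $g$, under which all increments of $\theta$ and $g$ agree to within $2C$. In particular, for every $0<\alpha\le2$ some ergodic invariant measure has $\langle[\theta(t)-\theta(0)]^2\rangle\asymp t^\alpha$ as $t\to\infty$.*

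Take for $g$ a stationary Lévy walk of speed $c$, with bout-length density proportional to $\tau^{-\nu-1}$ at large $\tau$ and $1<\nu<2$. Then (4) reproduces that walk bout by bout, and with it the law $\alpha=3-\nu$ [10]. All these exponents coexist at a single energy. So does subdiffusion, which was not seen in [3].

In curved space, shape changes can also translate a body that has no momentum [11]. Katz-Saporta and Efrati predicted that their triangle would therefore wander in position [3]. We prove the following form of that prediction.

**(V) Wandering on a sphere.** *Fix $\varepsilon<\varepsilon_0$. Place the system on a sphere of sufficiently small curvature $K>0$, with springs along geodesics and all three conserved momenta zero. The hyperbolic set persists. For almost every uniformly random itinerary, the positions and orientations of the triangle at its times of maximal size are equidistributed in $O(3)$. In particular, its center is equidistributed over the sphere.*

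These results have limits. We do not estimate $\varepsilon_0$. The measures in (III)–(V) live on a Cantor set of orbits and are not microcanonical, so we do not determine which exponent a typical trajectory selects at the lower energies of [3]. Statement (V) gives equidistribution, and a Brownian scaling limit for the position remains open.

## Supplementary Information

Throughout, constants $C$ and $\vartheta<1$ are independent of $\varepsilon$ and of the itinerary.

### A. Size and shape variables

We measure length in units of $L$, time in $1/\Omega$ and energy in $3kL^2$. A configuration is $Q=(\mathbf X,\mathbf Y)$, where
$$\mathbf X=\mathbf r_1-\mathbf r_2,\qquad \mathbf Y=(2\mathbf r_3-\mathbf r_1-\mathbf r_2)/\sqrt3,\qquad |Q|^2=\tfrac12(|\mathbf X|^2+|\mathbf Y|^2).$$
Since $\sum r_{ij}^2=3|Q|^2$, the equations of motion and of energy are
$$
\ddot Q=-Q+\nabla U,\qquad |\dot Q|^2+|Q|^2-2U=-\varepsilon,\qquad U=\tfrac13(r_{12}+r_{13}+r_{23}). \tag{A1}
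$$
The function $U$ is convex and homogeneous of degree one.

Write $R=|Q|$ and $U=Ru(s)$, where $s$ lies on the shape sphere. At zero angular momentum the kinetic energy is $\frac12(\dot R^2+R^2|\dot s|^2)$, and $\dot\theta=\mathcal A(s)\cdot\dot s$, with $\mathcal A$ smooth away from collisions [2]. The two poles of the sphere are the equilateral shapes. Reflection exchanges them, commutes with the reduced flow and reverses $\theta$. We use it to identify their neighborhoods, and take normal coordinates $s\in\mathbb R^2$ there.

For an isosceles triangle $\mathbf X=(x,0)$, $\mathbf Y=(0,y)$ with $x>0$,
$$U=(x+\ell)/3,\qquad \ell=\sqrt{x^2+3y^2}.$$
Expanding about $x=y$ and using the threefold symmetry gives $u=1-|s|^2/4+O(|s|^3)$.

Following McGehee, set $V=R^{-1/2}\dot R$, $W=R^{1/2}\dot s$ and $Z=(s,W)$. Then $\ddot R=|W|^2+u-R$. Where $V\ne0$ we use $\lambda=\log R$ as the independent variable:
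$$
\frac{ds}{d\lambda}=\frac WV,\qquad \frac{DW}{d\lambda}=-\frac32W+\frac{\nabla u}V,\qquad V^2=2u-|W|^2-R-\frac\varepsilon R, \tag{A2}
$$
$$
\frac{dt}{d\lambda}=\frac{R^{1/2}}V,\qquad \frac{d\theta}{d\lambda}=\frac{\mathcal A\cdot W}V. \tag{A3}
$$
Here $D$ is the covariant derivative. System (A2) is smooth in the two parameters $(R,\varepsilon/R)$, including at zero. The invariant set $Z=0$ is the breathing orbit $R=1-\sqrt{1-\varepsilon}\cos t$. When both parameters vanish, linearization at $Z=0$ gives $s_{\lambda\lambda}+\frac32s_\lambda+\frac14s=0$. Its exponents are
$$\tfrac14(-3\pm\sqrt5)\approx-0.19,\ -1.31. \tag{A4}$$

The rescaling $Q\to\varepsilon Q$, $t\to\sqrt\varepsilon\,t$ leaves $Z$ unchanged and turns (A1) into $\ddot Q=\nabla U-\varepsilon Q$. At $\varepsilon=0$ we obtain the *inner problem*
$$\ddot Q=\nabla U,\qquad|\dot Q|^2-2U=-1. \tag{A5}$$
Its shape equations are (A2) with parameters $(0,1/R)$.

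Perron's theorem [12] states that each nonzero solution of $z'=(A+o(1))z$ has an exponential growth rate equal to the real part of an eigenvalue of $A$. By (A4), on an inner orbit tending to a pole as $R\to\infty$, a bound $O(R^{-3/4})$ on $Z$ or on a variation $\delta Z$ therefore improves to $O(R^{-5/4})$.

### B. Constructing the flip

One solution of (A5) is the bounce $\gamma_0$, given by $x=y=(1+t^2)/2$.

**Lemma 1.** *Problem (A5) has an isosceles solution with $x$ even and $y$ odd, such that for $t>0$ we have $0<y<x$, $\dot x>0$ and $\dot y>0$. As $t\to\infty$, it satisfies $R\asymp t^2$, $x-y=O(1)$, $\dot x-\dot y=O(1/t)$ and $Z=O(R^{-5/4})$.*

*Proof.* The isosceles equations are
$$\ddot x=\tfrac23(1+x/\ell),\qquad \ddot y=2y/\ell. \tag{B1}$$
Start from $x=1$, $\dot x=0$, $y=0$, $\dot y=v>0$, with the energy not yet normalized. Both $x$ and $y$ increase. Put $d=x-y$. Then $\ddot d$ is a strictly decreasing function of $y/x$, equal to $4/3$ at $0$ and to $0$ at $1$. In particular $\ddot d$ has the sign of $d$.

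Initially $d>0>\dot d$. The two cannot vanish simultaneously, because $x=y$ is invariant. Consider the set of $v$ for which $d$ vanishes first, and the set for which $\dot d$ vanishes first. They are disjoint, and they are open because these zeros are simple. The first contains every $v$ with $v^2\ge8/3$, since $\ddot d<4/3$ for $t>0$. The second contains all small $v$, since $\ddot d(0)=4/3$.

By connectedness, some $v$ with $v^2<8/3$ lies in neither set. For this $v$, the function $d$ is positive, decreasing and convex for all $t\ge0$. Hence $d=O(1)$ and $\dot d=O(1/t)$. Also $1\le\ddot x\le4/3$, so $R\asymp t^2$ and $Z=O(1/R)$. Perron's theorem improves the last bound.

Finally, $|\dot Q|^2-2U=v^2/2-4/3<0$. A scaling $Q\to\kappa^2Q(t/\kappa)$ makes this equal to $-1$. Extend the solution to $t<0$ by parity. ∎

Call this flip $\gamma_3$. Relabeling the masses gives $\gamma_1$ and $\gamma_2$. All four orbits avoid collisions, and on each of them $R$ is strictly convex in time.

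Along $\gamma_3$ the direction of $\mathbf r_1-\mathbf r_2$ is fixed. Along $\gamma_1$ the side $23$ keeps its direction, while the signed angle from it to $\mathbf r_1-\mathbf r_2$ passes from $\chi\pi/3$ to $-\chi\pi/3$. The case of $\gamma_2$ is the same with the opposite sign. Thus the total rotation along $\gamma_l$, starting with handedness $\chi$, is $\chi c_l$.

### C. Linearization about the limiting orbits

Variations $\delta Z$ are always measured at fixed $R$.

**Lemma 2.** *Consider a variation of $\gamma_l$ at fixed energy and zero angular momentum. If $\delta Z=O(R^{-3/4})$ on both the incoming and the outgoing leg, then $\delta Z\equiv0$.*

*Proof.* Let $\xi(t)$ be the corresponding solution of $\ddot\xi=(\operatorname{Hess}U)\xi$. We must show that it is a combination of the time shift $\dot Q$ and the infinitesimal rotation $Q^\perp$.

By Perron's theorem $\delta Z=O(R^{-5/4})$. By (A3), the variations of $t$ and $\theta$ then converge on each leg, with errors $O(R^{-3/4})$ and $O(R^{-5/4})$. Therefore
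$$\xi=A_\pm\dot Q+B_\pm Q^\perp+O(|t|^{-1/2}),\qquad t\to\pm\infty, \tag{C1}$$
for some constants $A_\pm,B_\pm$. The remainder solves the variational equation and $\operatorname{Hess}U=O(t^{-2})$, so its derivative is $O(|t|^{-3/2})$.

Convexity of $U$ gives, for every solution,
$$\tfrac12\tfrac{d^2}{dt^2}|\xi|^2=|\dot\xi|^2+\langle\xi,(\operatorname{Hess}U)\xi\rangle\ge0. \tag{C2}$$
Hence a solution that tends to zero at both ends vanishes.

We may take $l=0$ or $3$. The variation then decouples into an isosceles part $(\delta x,\delta y)$ and a transverse part $\delta\mathbf X=(0,b)$, $\delta\mathbf Y=(a,0)$.

*Isosceles part.* Scale invariance provides the solution $\zeta=2Q-t\dot Q$. By (B1), $\ddot Q$ is constant on each leg up to $O(t^{-2})$, so $\dot\zeta=O(1)$ and $\zeta=O(|t|)$. The Wronskian $\langle\xi,\dot\zeta\rangle-\langle\dot\xi,\zeta\rangle$ is constant. For $\xi=\dot Q$ it equals $|\dot Q|^2-2U=-1$, and for the remainder in (C1) it tends to zero. Evaluating it at both ends gives $A_+=A_-$. By (C2), the isosceles part is $A_+\dot Q$.

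*Transverse part.* With $w=xa+yb$, the equations are
$$
\ddot a=\frac2\ell\,a-\frac{2xw}{\ell^3},\qquad \ddot b=\frac{\ddot x}x\,b-\frac{2yw}{\ell^3},\qquad h:=x\dot b-b\dot x=y\dot a-a\dot y. \tag{C3}
$$
The last equality expresses zero angular momentum. The rotation $Q^\perp$ is $(a,b)=(-y,x)$, and it has $w=h=0$.

For the bounce, $a+b$ obeys $(a+b)''=(a+b)/2x$ and tends to zero at both ends, so it vanishes. The last equality in (C3) then makes $(a,b)$ a multiple of $Q^\perp$.

For the flip, the map $(a(t),b(t))\mapsto(a(-t),-b(-t))$ preserves (C3) and the form (C1). We may therefore assume that $w$ is even or odd. Subtract $B_+Q^\perp$, so that $(a,b)\to0$ as $t\to+\infty$, and suppose that $(a,b)\not\equiv0$. By (C2), $a^2+b^2$ then has negative derivative at every time.

If $w$ vanished at some time $t\ge0$, then at that time $(a,b)=e\,(-y,x)$ for some $e$. By (C3),
$$a\dot a+b\dot b=e(x\dot b-y\dot a)=e(b\dot x-a\dot y)=e^2(x\dot x+y\dot y)\ge0,$$
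a contradiction. So $w$ has no zero on $[0,\infty)$, which excludes odd $w$.

For even $w$, put $z=w/xy$ on $t>0$. Equations (C3) give
$$\dot z=h/p,\qquad\dot h=-qz,\qquad p=\frac{x^2y^2}{x^2+y^2},\qquad q=\frac{2x^2y^2}{\ell^3}.$$
We compare with $z_0=(x^2-y^2)/xy>0$ and $h_0=\dot xy-x\dot y$. By (B1), they satisfy the same system with $q$ replaced by
$$q_0=\frac{2xy^2}{\ell(\ell+2x)},\qquad\text{and}\qquad q-q_0=\frac{2xy^2(2x-\ell)(x+\ell)}{\ell^3(\ell+2x)}>0.$$
The function $\mathcal W=zh_0-z_0h$ has derivative $(q-q_0)zz_0$, so it is strictly monotone.

At infinity $z=O(t^{-5/2})$, $h=O(t^{1/2})$, $z_0=O(t^{-2})$ and $h_0=O(t)$, so $\mathcal W\to0$. Near $t=0$, write
$$\mathcal W=\frac{wh_0-(x^2-y^2)h}{xy}.$$
The numerator is even. It vanishes at $t=0$, where $w=xa$, $h_0=-x\dot y$ and $h=-a\dot y$. It is therefore $O(t^2)$, and $\mathcal W\to0$ as $t\to0$ too. This contradicts strict monotonicity. ∎

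**Lemma 3.** *Along $R=1-\cos t$, $0<t<2\pi$, no nonzero shape variation satisfies $\delta s=O(R^{-3/4})$ at both ends.*

*Proof.* Each component $\xi$ of $R\,\delta s$ obeys
$$\ddot\xi+\Bigl(1-\frac1{2R}\Bigr)\xi=0. \tag{C4}$$
The exponents at either end are $\phi=(1+\sqrt5)/2$ and $1-\phi$. The bound $\xi=O(R^{1/4})$ selects $\phi$.

The coefficient in (C4) is less than 1. By Sturm comparison with a sine, the zeros of a nonzero solution, including a zero at an endpoint, are more than $\pi$ apart. Split $\xi$ into its even and odd parts about $t=\pi$. The odd part vanishes at $0$ and $\pi$, so it is zero. If the even part is nonzero, it has a fixed sign on $(0,\pi]$.

The function $\xi_0=\sin^\phi(t/2)$ solves (C4) with $1$ replaced by $\phi^2/4$. Its Wronskian with the even part vanishes at $0$ and at $\pi$. Hence $(1-\phi^2/4)\int_0^\pi\xi\xi_0\,dt=0$, which is impossible. ∎

### D. Joining the cycles

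We now prove (I). We use the linear-operator approach to shadowing [13], with weights that lie between the two rates in (A4).

*Sections.* Fix a large integer $j_0$. Put $M=\lfloor\log(1/\varepsilon)\rfloor$ and $R_j=\varepsilon e^j$ for $j_0\le j\le M$, so that $e^{-1}<R_M\le1$. Let $\Sigma_j^\pm$ be the section $R=R_j$, $\pm\dot R>0$, with small $Z$ as its coordinate. One cycle visits
$$\Sigma_M^-,\dots,\Sigma_{j_0}^-,\ \Sigma_{j_0}^+,\dots,\Sigma_M^+,$$
and then returns to $\Sigma_M^-$. There are three kinds of step:

- *Radial steps*, between adjacent levels. They are given by (A2), depend smoothly on $(R_j,e^{-j})$, and fix $Z=0$.
- The *inner step* $\Sigma_{j_0}^-\to\Sigma_{j_0}^+$, near the rescaled orbit $\gamma_{\sigma_n}$. It depends smoothly on $\varepsilon$, including at $0$.
- The *outer step* $\Sigma_M^+\to\Sigma_M^-$, near the breathing orbit. It fixes $Z=0$.

Given $\sigma$, number all successive sections by $i\in\mathbb Z$. Let $j(i)$ be the level and $f_i$ the step map. These maps have uniformly bounded $C^2$ norms. Let $\bar Z_i$ be the point at which the inner orbit of the current cycle crosses the section. By Lemma 1, $|\bar Z_i|\le Ce^{-5j(i)/4}$.

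We seek an orbit $Z_{i+1}=f_i(Z_i)$ in the form
$$Z_i=\bar Z_i+\kappa_i\eta_i,\qquad\kappa_i=e^{-3j(i)/4}.$$
The equation for $\eta$ is
$$
(\mathcal L\eta)_i:=\eta_{i+1}-A_i\eta_i=r_i+N_i(\eta_i), \tag{D1}
$$
where
$$A_i=\frac{\kappa_i}{\kappa_{i+1}}Df_i(\bar Z_i),\qquad r_i=\frac{f_i(\bar Z_i)-\bar Z_{i+1}}{\kappa_{i+1}}.$$
Since $\kappa_i\le1$, the nonlinear term satisfies $N_i(0)=0$ and $|DN_i(\eta_i)|\le C|\eta_i|$.

In a radial step, the true and inner equations differ only in the parameter $R_j$, and both fix $Z=0$. Hence $|r_i|\le CR_j|\bar Z_i|/\kappa_i\le C\varepsilon e^{j/2}$. In an outer step $|r_i|\le Ce^{-M/2}$, and in an inner step $|r_i|\le C\varepsilon$. Thus $\|r\|\le C\sqrt\varepsilon$, where $\|\cdot\|$ is the supremum norm.

**Lemma 4.** *For small $\varepsilon$ and every $\sigma$, the operator $\mathcal L$ is invertible on bounded sequences, and*
$$\|\eta\|\le C_0\|\mathcal L\eta\|, \tag{D2}$$
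*with $C_0$ independent of $\varepsilon$ and $\sigma$.*

*Proof.* If (D2) fails, there are $\varepsilon\to0$, itineraries, and sequences with $\|\eta\|=1$ and $\|\mathcal L\eta\|\to0$. Shift the indices so that $|\eta_0|\ge1/2$. Along a subsequence, $A_i$ and $\eta_i$ converge for each $i$. The limit is a nonzero bounded solution of $\eta_{i+1}=A_i\eta_i$, and we may assume one of three cases.

1. The level $j(0)$ stays bounded. The limit is a variation of some $\gamma_l$ with $\delta Z=O(R^{-3/4})$ on both legs, contrary to Lemma 2.
2. The difference $M-j(0)$ stays bounded. The limit is a variation of the breathing orbit at $\varepsilon=0$, with $\delta Z=O(R^{-3/4})$ at both ends, contrary to Lemma 3.
3. Both quantities diverge. By (A4), the limiting $A_i$ is a constant matrix with eigenvalues $e^{\pm\sqrt5/4}$. It admits no nonzero bounded solution on $\mathbb Z$.

This proves (D2). For periodic $\sigma$, the operator is injective on the finite-dimensional space of sequences with that period, and hence is onto that space. For general $\sigma$ and a bounded right-hand side, approximate both by periodic ones on growing windows. By (D2), the solutions have a bounded pointwise limit along a subsequence. ∎

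The map $\eta\mapsto\mathcal L^{-1}(r+N(\eta))$ is now a contraction on a small ball of fixed radius. So (D1) has a unique solution in that ball, and
$$\|\eta\|\le C\sqrt\varepsilon. \tag{D3}$$
This gives a collision-free orbit for each $(\chi_0,\sigma)$. At the outer steps $|Z|=O(\varepsilon^{5/4})$.

Distinct codes give distinct orbits, because the four inner orbits cross $\Sigma_{j_0}^-$ at distinct points. By uniqueness, the coding commutes with shifts, relabelings and time reversal. In particular, itineraries in $\{0,l\}^{\mathbb Z}$ give isosceles motions.

*Dependence on the symbols.* Suppose $\sup|B_i-A_i|\le1/(2C_0)$. Let $\omega$ be a bounded solution of $\omega_{i+1}=B_i\omega_i$ for $i_-\le i<i_+$, where either end may be infinite. Then
$$|\omega_i|\le C\bigl(\vartheta^{\,i-i_-}|\omega_{i_-}|+\vartheta^{\,i_+-i}|\omega_{i_+}|\bigr), \tag{D4}$$
with the term from an infinite end omitted. To see this, apply (D2) to the sequence $i'\mapsto\vartheta^{|i'-i|}\omega_{i'}$, extended by zero. For $\vartheta$ close to 1 the interior terms are absorbed on the left, and only the end terms remain.

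Where two itineraries agree, the difference of their solutions satisfies such a linear equation, by the mean value theorem. The coding is therefore Hölder continuous, and $\Lambda$ is compact.

The weighted derivatives along each true orbit are $A_i+O(\sqrt\varepsilon)$, so the associated operator is also invertible. Invertibility on bounded sequences is equivalent to an exponential dichotomy [14, Thm. 7.6.5], and (D4) makes the constants uniform. Hence $\Lambda$ is uniformly hyperbolic.

*Angles and times.* The angle gained in a step is a smooth function of $Z_i$ and the parameters. For radial and outer steps it vanishes at $Z_i=0$. Compare one cycle with $\gamma_{\sigma_n}$, whose total rotation is $\chi_nc_{\sigma_n}$. Summing over the levels of that cycle, the difference is at most
$$C\varepsilon+C\sum_{j\le M}\bigl(\kappa_j\sqrt\varepsilon+R_je^{-5j/4}\bigr)+C\sum_{j\ge M}e^{-5j/4}=O(\sqrt\varepsilon).$$

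For the duration, compare with the breathing orbit, whose period is $2\pi$. Inner steps last $O(\sqrt\varepsilon)$. By (A3), the other steps differ in duration by $O(R_j^{1/2}|Z_i|)=O(\sqrt\varepsilon\,e^{-j/4})$, which sums to $O(\sqrt\varepsilon)$. This proves (2), and completes the proof of (I).

Write the angular increment of cycle $n$ as $\chi_n\Theta(S^n\sigma)$ and its duration as $\tau(S^n\sigma)$, where $S$ is the shift. The same sums, together with (D3) and (D4), give
$$
|\Theta(\sigma)-\Theta(\sigma')|+|\tau(\sigma)-\tau(\sigma')|\le C\sqrt\varepsilon\,\vartheta^n\quad\text{if }\sigma_i=\sigma_i'\text{ for }|i|\le n. \tag{D5}
$$

### E. Excluding analytic integrals

To prove (II), we adapt Moser's argument for planar maps [15]. Let $T$ be the return map on $\Sigma_M^-$, with the two handednesses now distinguished. Let $o$ be a breathing fixed point. Both shape directions obey the same scalar variational equation. Thus $DT(o)$ has double eigenvalues $\rho$ and $\rho^{-1}$, with $0<|\rho|<1$.

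On the local stable manifold $W^s$, the limit of $\rho^{-n}T^n$ defines analytic coordinates $\mathbf a\in\mathbb R^2$ in which $T\mathbf a=\rho\mathbf a$. The analogous limit of normal derivatives gives coordinates $\mathbf b$ on the normal bundle, on which $DT$ acts by $\rho^{-1}$. The coordinates $\mathbf a$ respect the symmetry of the triangle.

The itineraries $\dots0\,0\,l\,l\,0\,0\dots$, for $l=1,2$, give homoclinic points of $o$. They are transverse because $\Lambda$ is hyperbolic. They are isosceles about different axes, so their coordinates $\mathbf a_1,\mathbf a_2$ are linearly independent.

Suppose $F$ is a nonconstant analytic integral with $F(o)=0$. It vanishes on $W^s$ and $W^u$, to finite orders $n_s,n_u\ge1$. Replacing $T$ by $T^{-1}$ if necessary, assume $n:=n_s\le n_u$.

Let $P(\mathbf a,\mathbf b)\not\equiv0$ be the leading normal term of $F$ along $W^s$. It is homogeneous of degree $n$ in $\mathbf b$. Invariance gives $P(\rho\mathbf a,\mathbf b)=\rho^nP(\mathbf a,\mathbf b)$, so $P$ is also a homogeneous polynomial of degree $n$ in $\mathbf a$.

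Near a transverse homoclinic point, choose coordinates in which $W^s$ and $W^u$ are coordinate planes. Every Taylor monomial of $F$ then has degree at least $n$ in each of the two groups of variables. Hence $P(\cdot,\mathbf b)$ vanishes to order $n$ at both $\mathbf a_1$ and $\mathbf a_2$. A binary form of degree $n$ with two distinct roots of multiplicity $n$ is zero. This contradiction proves (II).

### F. Calculating the angular statistics

*Brownian motion.* With independent uniform symbols, $(\chi_n,\sigma_n)$ is a stationary mixing Markov chain. The increments $I_n=\chi_n\Theta(S^n\sigma)$ have mean zero by reflection symmetry. Their leading parts $\chi_nc_{\sigma_n}$ are independent, with variance $2\pi^2/9$.

The product $\chi_0\chi_n$ contains one sign for each intervening symbol, and each sign has mean $-1/2$. By (D5), we may replace the factors at times $0$ and $n$ by functions of the symbols within distance $n/3$, with exponentially small error. Averaging over the middle third then bounds every correlation that involves the correction $\Theta-c_{\sigma_0}$ by $C\sqrt\varepsilon\,\vartheta_1^{|n|}$, for a fixed $\vartheta_1<1$. Thus
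$$\varsigma^2:=\sum_{n\in\mathbb Z}\langle I_0I_n\rangle=\frac{2\pi^2}9+O(\sqrt\varepsilon)>0.$$

We now use the following theorem [16]. For a suspension flow with Hölder roof $\tau$ over a mixing Markov shift with a Gibbs measure, the time integral of a centered Hölder observable satisfies the invariance principle, with variance $\varsigma^2/\langle\tau\rangle$ per unit time. Apply it to $\dot\theta$. Since $\langle\tau\rangle=2\pi+O(\sqrt\varepsilon)$, we get $2D=\pi/9+O(\sqrt\varepsilon)$. This is (3) in our units.

For the moments, let $\mathcal F_n$ be generated by the chain up to time $n$. The same estimates show that $\mathbb E(I_n|\mathcal F_0)$ and $I_0-\mathbb E(I_0|\mathcal F_n)$ decay exponentially in the supremum norm. Gordin's decomposition [17] therefore writes $I_n$ as a bounded martingale difference plus a bounded telescoping term.

A time interval of length $t\ge1$ meets at most $Ct$ cycles, and the law of the current itinerary under $\mu$ has bounded density with respect to the Markov measure. The maximal Azuma–Hoeffding inequality then gives uniform Gaussian tails for $t^{-1/2}[\theta(t)-\theta(0)]$. All moments converge, which proves (III).

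*Following a prescribed history.* In our units $c<1/3$. Start at a time $t_0$ with $\theta(t_0)=g(t_0)$. Suppose $\sigma_0,\dots,\sigma_{n-1}$ have been chosen, and temporarily set all other symbols to zero. Let $e_n=\theta(t_n)-g(t_n)$ on this orbit. Choose $\sigma_n\in\{1,2\}$ so that $\chi_nc_{\sigma_n}=-\frac{2\pi}3\operatorname{sgn}e_n$, with $\operatorname{sgn}0=1$.

By (D5), changing any symbols from position $n$ onward alters the accumulated angle and time up to $t_n$ by only $O(\sqrt\varepsilon)$, uniformly in $n$. Hence, for small $\varepsilon$,
$$\Bigl|e_{n+1}-e_n+\tfrac{2\pi}3\operatorname{sgn}e_n\Bigr|\le2\pi c+O(\sqrt\varepsilon)<\tfrac{2\pi}3.$$
By induction $|e_n|\le4\pi/3$. Completing the itinerary adds another $O(\sqrt\varepsilon)$, and $\theta$ varies by a bounded amount within a cycle. This gives (4) for $t\ge t_0$. Letting $t_0\to-\infty$ and using compactness of $\Lambda$ gives (4) for all $t$.

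*Stationary ensembles.* The $c$-Lipschitz functions, taken modulo constants, form a compact space under locally uniform convergence. Consider the pairs of such a function and a point of $\Lambda$ for which all increments of $g$ and $\theta$ agree to within $2C$. These pairs form a compact set that is invariant under time translation. By (4), it projects onto the whole space of functions.

Lift the law of $g$ to this set, average it over time, and take a weak limit. The result is an invariant coupling. If the law of $g$ is ergodic, almost every ergodic component of the coupling still projects to it. The marginal of such a component on $\Lambda$ is the required measure. The square roots of the two MSDs differ by at most $2C$.

For $0<\alpha<2$, take independent uniform phases $\varphi_j$ and set
$$\dot g(t)=c'\sum_{j\ge0}e^{j(\alpha/2-1)}\cos(e^{-j}t+\varphi_j),$$
with $c'$ so small that $|\dot g|\le c$. The frequencies are rationally independent, so the process is ergodic. Its MSD is
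$$c'^2\sum_je^{j\alpha}\bigl(1-\cos(e^{-j}t)\bigr)\asymp t^\alpha,$$
as one sees by splitting the sum at $j=\log t$. For $\alpha=2$ take $g=ct$. This proves (IV).

### G. Swimming on the sphere

*Persistence.* Describe a triangle on the sphere by $r_{12}$ and by the normal coordinates of mass 3 about mass 2, with the first axis pointing toward mass 1. In these coordinates the reduced Hamiltonian at zero momentum is smooth in $K$, and it equals the planar one at $K=0$. By structural stability of hyperbolic sets [18], $\Lambda$ persists with its Hölder coding and its symmetries.

At each maximum of $\sum r_{ij}^2$, attach to the labeled triangle an orthonormal frame that moves with it under all isometries. Its position, orientation and handedness are then an element $G_n\in O(3)$, and
$$G_{n+1}=G_n\,\Phi(S^n\sigma). \tag{G1}$$
The function $\Phi$ is Hölder, and it equals the identity on the breathing orbit.

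*The displacement caused by one flip.* Consider the itinerary $\dots0\,0\,3\,0\,0\dots$, which is isosceles. Use coordinates along its axis, with metric $dp^2+\cos^2(\sqrt Kp)\,dq^2$. The base masses are at $(\pm p,q)$ and the apex is at $(0,q+H)$. Zero momentum means
$$\dot q=-\frac{\dot H}{3-2\sin^2(\sqrt Kp)}.$$

Let $p_e(H)$ be the half-base of the equilateral triangle of signed height $H$. Define
$$q_c=q+\int_0^H\frac{dH'}{3-2\sin^2(\sqrt K\,p_e(H'))}.$$
For an equilateral triangle $q_c$ is the position of the center, because a breathing triangle keeps its center fixed.

At $K=0$ we have $p=x/2$, $H=\sqrt3\,y/2$ and $p_e=|y|/2$. The orbit approaches breathing exponentially in both time directions, uniformly for small $K$. Expanding $\dot q_c$ in $K$, the total displacement of the center is
$$
\Delta_K=-\frac{\sqrt3\,K}{36}\,\mathcal I+o(K),\qquad\mathcal I=\int_{-\infty}^\infty(x^2-y^2)\,\dot y\,dt, \tag{G2}
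$$
where $\mathcal I$ is evaluated on the planar orbit.

**Lemma 5.** *$\mathcal I\neq0$ for all small $\varepsilon$.*

*Proof.* By time reversal, $\mathcal I$ is twice the integral over $t>0$, with the flip centered at $t=0$. Let $i_1$ be the index of the first section $\Sigma_M^-$ after the flip, and put $\beta=|Z_{i_1}|>0$.

On the outgoing radial steps before $i_1$, the point $Z_i$ is multiplied by matrices that differ from the constant matrix with exponents (A4) by $O(R_j+e^{-j}+|Z_i|)$. These differences are summable, uniformly in $\varepsilon$. Propagating backward gives $|Z_i|\le C\beta R_j^{-3/2}$. At $j=j_0$ the left side is bounded below, so $\varepsilon^{3/2}=O(\beta)$.

For $i\ge i_1$ all the maps fix $Z=0$, and (D4) gives $|Z_i|\le C\beta R_j^{-3/4}\vartheta^{\,i-i_1}$.

Each step after the flip contributes at most $CR_j^3|Z_i|$ to the integral. The flip itself contributes $O(\varepsilon^3)=o(\beta)$. The next bounce and everything after it also contribute $o(\beta)$.

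Any sequence $\varepsilon\to0$ has a subsequence along which $(x-y)/\beta$ converges locally on $(0,2\pi)$. The limit is a nonzero solution $\xi$ of (C4), and $\xi=O(R^{1/4})$ as $t\to2\pi$. By dominated convergence,
$$\mathcal I/\beta\ \longrightarrow\ 4\int_0^{2\pi}R\dot R\,\xi\,dt,\qquad R=1-\cos t.$$

By Lemma 3, $\xi$ is not even about $\pi$. Its odd part is therefore a nonzero solution that vanishes at $\pi$, and so it has no zero in $(0,\pi)$. The weight $R\dot R$ is odd about $\pi$ and positive on $(0,\pi)$. Every such limit is thus nonzero, which proves the lemma. ∎

*Equidistribution.* By (G2) and Lemma 5, $\Delta_K\ne0$ for small $K$. Let $G^{(l)}=\lim G_{-n}^{-1}G_n$ for the itinerary $\dots0\,0\,l\,0\,0\dots$. This is the reflection in the great circle that crosses the $l$-th axis of the initial triangle perpendicularly, at distance $|\Delta_K|/2$ from its center.

With the center at the north pole, the three mirrors have normals $(\mathbf e_l\cos\psi,\sin\psi)$. Here the $\mathbf e_l$ are planar unit vectors $120^\circ$ apart and $|\psi|=\sqrt K|\Delta_K|/2$. These normals are linearly independent, and their mutual products are $-\frac12+\frac32\sin^2\psi$.

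Hence $G^{(1)}G^{(2)}$ and $G^{(2)}G^{(3)}$ are rotations about different axes, through an angle close to $2\pi/3$ but different from it. Their orders exceed 5. By the classification of closed subgroups of $SO(3)$, no proper one contains two such rotations. The three reflections therefore generate a dense subgroup of $O(3)$.

Suppose (G1) is not ergodic for the product of the Bernoulli and Haar measures. By the Keynes–Newton criterion [19], there are a nontrivial irreducible unitary representation $\varpi$ and a measurable unit vector function $f$ with
$$f(\sigma)=\varpi(\Phi(\sigma))\,f(S\sigma)\quad\text{almost everywhere.}$$
For a Hölder compact-group cocycle over a mixing shift with a Gibbs measure, every such $f$ has a Hölder version [20]. For that version the identity holds everywhere. Iterating it along the three homoclinic itineraries shows that $f(\dots000\dots)$ is fixed by each $\varpi(G^{(l)})$. It is then fixed by all of $O(3)$, a contradiction.

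So (G1) is ergodic. Birkhoff's theorem gives equidistribution for almost every $\sigma$ and $G_0$, and left invariance extends it to every $G_0$. This proves (V).
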